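\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\QED}{\hspace*{\fill}$\square$}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{{\large \bf THE RANGE OF CONE ANGLES OF}\\
{\large \bf HYPERBOLIC CONE STRUCTURES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction.} A hyperbolic cone structure is a metric of curvature $-1$ on a 3-manifold with a cone singularity along each component of a link. Throughout, $X$ is a closed connected oriented 3-manifold and $\Sigma=\Sigma_1\cup\cdots\cup\Sigma_m$ is a hyperbolic link in $X$. We write $\Omega\subset(0,\pi)^m$ for the set of angle vectors $\theta=(\theta_1,\ldots,\theta_m)$ which occur for hyperbolic cone structures on $(X,\Sigma)$.

Zhou [{\bf Z}] proved that every $\theta\in(0,2\pi/3)^m$ occurs for exactly one marked structure. Kojima [{\bf K}], using the local rigidity theorem of Hodgson and Kerckhoff [{\bf HK}], proved uniqueness for angles up to $\pi$. Existence can fail beyond $2\pi/3$. Boileau and Porti [{\bf BP}] showed that below $\pi$ there are only two ways to degenerate: a cusp opens along a sphere with three cone points, or the rescaled structures tend to a Euclidean one. Porti and Weiss [{\bf PW}] showed that the Euclidean angle vectors form a hypersurface bounding $\Omega$. Its position has been computed for particular links ([{\bf HLM}], [\S9, {\bf PW}]), but I know of no general estimate other than Zhou's. In this paper we locate it for every link.

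We need some notation. A {\em turnover} is an embedded sphere in $X$ which meets $\Sigma$ transversely in three points. Let $P\subset(0,\pi)^m$ be the convex set on which the three angles of each turnover have sum less than $2\pi$. Let $O$ be the orbifold $(X,\Sigma)$ with all cone angles $\pi$. If $O$ is spherical, say $O=S^3/G$, then $\Sigma_i$ lifts to a certain number $n_i$ of great circles. We put
$$
n=\sum n_i,\qquad D(\theta)=\sum n_i(\pi-\theta_i).
$$
For a two-bridge link, $n$ is the determinant. The holonomy of $O$ lifts to a pair of representations $\rho_+,\rho_-$ of $\Gamma=\pi_1(X-\Sigma)$ in $SU(2)$. With $\mu_i$ a meridian of $\Sigma_i$, let
$$
{\mathcal R}_\theta=\{\rho:\Gamma\rightarrow SU(2)\ :\ |\tr\rho(\mu_i)|<2\cos(\theta_i/2)\mbox{ for all }i\}.
$$

{\sc Theorem A.} {\em The moduli space of marked hyperbolic cone structures on $(X,\Sigma)$ with all cone angles less than $\pi$ is an open $m$-cell, which the cone angles identify with $\Omega$. If $O$ is not spherical, then $\Omega=P$. If $O$ is spherical, the following hold for $\theta\in(0,\pi)^m$.

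1) $\theta\in\Omega$ if and only if $\rho_+$ and $\rho_-$ are joined by a path in ${\mathcal R}_\theta$.

2) If $D(\theta)>2\pi$, then $\theta\in\Omega$. In particular, $\Omega$ contains the cube $(0,\pi-2\pi/n)^m$.

3) If $D(\theta)\leqslant\pi$, then $\theta\notin\Omega$. For a two-bridge link, the same is true whenever $D(\theta)\leqslant\pi^2/2$.

\noindent The bounds $2\pi$ and $\pi^2/2$ on $D(\theta)$ are both best possible.}

The first two sentences of Theorem A are essentially known, and are included to give a statement with no hypothesis on the link. The new part is 1), 2) and 3). We also show that the Euclidean cone angle of a hyperbolic two-bridge knot with determinant $p$ and crossing number $c$ is $\pi-\pi^2/(2p)$, up to an error of order $c/p^2$.

A turnover is nonseparating, so there is none if $X$ is irreducible or a rational homology sphere. In the absence of turnovers, Zhou's cube can be enlarged as follows.

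{\sc Corollary B.} {\em Let $\omega<\pi$. For all but finitely many pairs $(X,\Sigma)$ without turnovers, the moduli space of marked hyperbolic cone structures with cone angles less than $\omega$ is the whole cube $(0,\omega)^m$. For $\omega=7\pi/9$ there are exactly two exceptions, the knots $4_1$ and $5_2$ in $S^3$.}

Thus the figure eight knot is the only such pair for which $2\pi/3$ is sharp. Once it is excluded, the best constant is the Euclidean angle of $5_2$, which is about $2.407$.

The paper has five sections. \S1 states the results we quote. In \S2 we bound $D$ for Euclidean structures by means of a least area projective plane. \S3 proves the criterion 1), using the spectral flow of twisted Dirac operators. Two-bridge links and the sharpness of the constants are treated in \S4, and the proofs of Theorem A and Corollary B are completed in \S5.

\vspace{0.1in}

{\bf \S1 Preliminaries}

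Put $N=X-\Sigma$. A marked structure is a cone metric taken up to diffeomorphisms of $(X,\Sigma)$ isotopic to the identity. Inequalities between angle vectors are read coordinate by coordinate.

{\sc Theorem 1.1.} ([{\bf HK}], [{\bf K}]; see [\S1, {\bf Y}] for the marked form) {\em The cone angles give a homeomorphism from the space of marked hyperbolic cone structures with angles less than $\pi$ onto $\Omega$. The set $\Omega$ is open and nonempty. If $\theta\in\Omega$ and $0<\theta'\leqslant\theta$, then $\theta'\in\Omega$.}

{\sc Theorem 1.2.} ([Theorem A, {\bf BP}]) {\em Let $C_k$ be hyperbolic cone structures on $(X,\Sigma)$ whose cone angles increase and stay in a compact subinterval of $(0,\pi)$. After passing to a subsequence, one of the following occurs:

1) $C_k$ converges geometrically to a hyperbolic cone structure on $(X,\Sigma)$ with the limiting angles;

2) each $C_k$ contains a turnover, and their angle sums tend to $2\pi$; or

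3) for some $\lambda_k\rightarrow0$, $\lambda_k^{-1}C_k$ converges geometrically to a Euclidean cone structure on $(X,\Sigma)$ with the limiting angles.}

Geometric convergence means here that there are homeomorphisms of pairs from the limit to the terms of the sequence, with bilipschitz constants tending to $1$. We call a structure obtained as in 3) a {\em Euclidean limit}.

{\sc Corollary 1.3.} {\em If $\theta\in P-\Omega$, there is a Euclidean limit with angles $\theta'\leqslant\theta$.}

{\sc Proof.} By Theorem 1.1, $\{t:t\theta\in\Omega\}$ is an interval $(0,t_0)$ with $0<t_0\leqslant1$. Apply Theorem 1.2 as $t$ increases to $t_0$. Case 1) is excluded because $t_0\theta\notin\Omega$, and case 2) because $t_0\theta\in P$. \QED

{\sc Theorem 1.4.} ([{\bf PW}]) {\em Suppose that $(X,\Sigma)$ has a Euclidean cone structure with angles $\theta'\in(0,\pi)^m$.

1) Every vector in $(0,\pi)^m$ is realized in exactly one of the three geometries of constant curvature. The Euclidean vectors form a properly embedded hypersurface which separates $\Omega$ from the spherical vectors.

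2) There is a continuous family $S_t$, $0<t\leqslant1$, of spherical cone structures on $(X,\Sigma)$, with angles between $\theta'$ and $(\pi,\ldots,\pi)$, such that all angles of $S_1$ are $\pi$. As $t\rightarrow0$, the singular lengths tend to $0$ and the holonomy tends to a representation which fixes a point of $S^3$. In particular, $O$ is spherical.}

Part 1) is the main theorem of [{\bf PW}]. Its hypothesis, that the structure is not almost product, holds because $N$ is not Seifert fibered. Part 2) is the regeneration of [\S\S5--6, {\bf PW}], followed by the angle increasing deformation of [\S8, {\bf PW}] and [{\bf We}]. In the other direction we have the following result of Heusener and Porti.

{\sc Theorem 1.5.} ([{\bf HP}]) {\em If $O$ is spherical, then $(X,\Sigma)$ has a Euclidean cone structure with all angles equal to some $\alpha<\pi$.}

{\em In \S\S2--4 we assume that $O=S^3/G$ is spherical.} This structure is unique up to isotopy, by de Rham's rigidity theorem and [{\bf MS}]. Since $\pi_1(X)$ is finite, there are no turnovers and $P=(0,\pi)^m$. The preimage $L\subset S^3$ of $\Sigma$ is a hyperbolic link consisting of $n$ great circles. The only nontrivial elements of $G$ with fixed points are the half-turns about these circles.

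We identify both $S^3$ and $SU(2)$ with the unit quaternions, so that $\gamma\in\Gamma$ acts by $x\mapsto\rho_+(\gamma)x\rho_-(\gamma)^{-1}$. The lift $(\rho_+,\rho_-)$ exists because $N$ is parallelizable. Another choice of lift multiplies both representations by the same character $\Gamma\rightarrow\{\pm1\}$, which does not affect statement 1) of Theorem A. On the kernel $\Gamma'=\pi_1(S^3-L)$ of $\Gamma\rightarrow G$, both $\rho_+$ and $\rho_-$ are equal to a character $\sigma:\Gamma'\rightarrow\{\pm1\}$. This character is invariant under conjugation by $\Gamma$, and takes the value $-1$ on the meridians $\mu_i^2$ of $L$.

\vspace{0.1in}

{\bf \S2 Euclidean Limits and Projective Planes}

The purpose of this section is to prove the following inequality.

{\sc Theorem 2.1.} {\em The angles $\theta$ of a Euclidean limit satisfy $D(\theta)\leqslant2\pi$.}

Let $E$ be a Euclidean cone structure on $(X,\Sigma)$ with angles $\theta_i=\pi-\delta_i$, $\delta_i>0$. It lifts to a $G$-invariant Euclidean cone structure $\tilde E$ on $(S^3,L)$, with cone angle $2\pi-2\delta_i$ over $\Sigma_i$. We first show that the antipodal symmetry of $L$ survives in $\tilde E$.

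{\sc Lemma 2.2.} {\em If $E$ is a Euclidean limit, then $\tilde E$ has a free isometric involution $J$ which preserves each component of $L$, and the quotient is homeomorphic to $\mathbb{R}P^3$.}

{\sc Proof.} The antipodal map $-I$ commutes with $G$. So it induces a diffeomorphism $\iota$ of $(X,\Sigma)$, possibly the identity, which preserves each $\Sigma_i$. Let $E$ be the rescaled limit of $C_k$. By Theorem 1.1, $\iota^*C_k$ and $C_k$ are the same marked structure, so $C_k$ has an isometry $j_k$ isotopic to $\iota$.

Let $f_k:E\rightarrow\lambda_k^{-1}C_k$ be the maps giving the convergence. Since Out$(\Gamma)$ is finite, we may assume that they are all homotopic on the complement of the singular locus, and we mark $E$ by this homotopy class. A subsequence of $f_k^{-1}j_kf_k$ converges to an isometry $j$ of $E$, homotopic to $\iota$ on $N$. The order of $j$ is finite, for otherwise the closure of $\langle j\rangle$ would contain a circle acting on the hyperbolic manifold $N$.

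A periodic diffeomorphism of $N$ preserves a complete hyperbolic metric, by the geometrization of the quotient orbifold (see [{\bf BP}]). Mostow rigidity then gives $j=h\iota h^{-1}$ on $N$, with $h$ homotopic to the identity. Lift $h$ to a diffeomorphism $\tilde h$ of $S^3-L$ homotopic to the identity, and put $J=\tilde h(-I)\tilde h^{-1}$. This is a lift of $j$. Hence it extends to an isometric involution of $\tilde E$ which preserves each circle.

The map $J$ preserves orientation and is free on $S^3-L$. If it had a fixed point on $L$, it would be the half-turn about a component, and the meridian would project to a square in the group of the quotient torus. This does not happen for $-I$, so $J$ is free. Finally, $\tilde h$ preserves meridians, so $S^3/J$ and $S^3/(-I)$ are the same Dehn filling of $(S^3-L)/(-I)$. \QED

Next we round off the singularities, as in [\S3, {\bf Z}]. Near a circle of length $\ell$ and cone angle $2\pi-2\delta$, the metric is
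$$
dr^2+f(r)^2d\varphi^2+dz^2,\qquad f(r)=(1-\delta/\pi)r,
$$
where $\varphi\in\mathbb{R}/2\pi\mathbb{Z}$ and $(\varphi,z)$ is identified with $(\varphi+b\ell,z+\ell)$ for some constant $b$. Replace a thin tube by the tube $r\leqslant\varepsilon$ of a metric of the same form, in which $f$ is smooth and concave, $f(r)=r$ near $0$, and $f'=1-\delta/\pi$ near $\varepsilon$. After a shift of $r$ it fits the old metric. Put $k=-f''/f\geqslant0$. The new metric is smooth, and flat outside the tubes. In a tube, its scalar and Ricci curvatures satisfy
$$
R=2k,\qquad \mbox{Ric}(\nu,\nu)=k(1-\nu_z^2),\qquad \int kf\,dr\,d\varphi=2\delta,
$$
where $\nu$ is a unit vector and $\nu_z=\langle\nu,\partial_z\rangle$.

{\sc Proof of Theorem 2.1.} Round off the cone manifold $\tilde E/J\cong\mathbb{R}P^3$ in this way. It has $n$ singular circles, and each is noncontractible because its preimage in $S^3$ is connected. By Bray, Brendle, Eichmair and Neves [Propositions 5 and 6, {\bf BBEN}], every Riemannian $\mathbb{R}P^3$ contains an embedded projective plane $F$ of least area, and
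$$
\int_F\left(\mbox{Ric}(\nu,\nu)+|A|^2\right)\leqslant4\pi ,
$$
where $\nu$ is the normal and $A$ the second fundamental form. The Gauss equation and the Gauss--Bonnet theorem give $\int_F(R-2\mbox{Ric}(\nu,\nu)-|A|^2)=4\pi$. Adding the two, we find
\begin{equation}
\int_Fk(1+\nu_z^2)=\int_F\left(R-\mbox{Ric}(\nu,\nu)\right)\leqslant8\pi.\tag{2.1}
\end{equation}

Consider one tube $T$, and project it to a disk by $(r,\varphi,z)\mapsto(r,\varphi-bz)$. The fibers are the orbits of $V=\partial_z+b\,\partial_\varphi$, and they are closed curves homotopic to the core. Since $F$ is one-sided, it represents the nonzero class in $H_2(\mathbb{R}P^3;\mathbb{Z}_2)$, so it meets every fiber. The form $kf\,dr\wedge d\varphi$ on the disk pulls back to the contraction of the volume form with $kV$. By the area formula and $f\leqslant\varepsilon$,
$$
2\delta\leqslant\int_{F\cap T}k\,|\langle V,\nu\rangle|
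\leqslant\int_{F\cap T}k\,(|\nu_z|+|b|\varepsilon)
\leqslant\left(\frac12+|b|\varepsilon\right)\int_{F\cap T}k(1+\nu_z^2).
$$
Sum over the $n$ tubes, use (2.1), and let $\varepsilon\rightarrow0$. The constants $b$ do not depend on $\varepsilon$, so $2D(\theta)\leqslant4\pi$. \QED

Together with Corollary 1.3, this gives

{\sc Corollary 2.3.} {\em If $D(\theta)>2\pi$, then $\theta\in\Omega$.}

\vspace{0.1in}

{\bf \S3 Paths of Unitary Representations}

In this section we prove the criterion in Theorem A. One direction comes from the family of spherical structures, which also gives a lower bound for $D$.

{\sc Theorem 3.1.} {\em If $\theta\in\Omega$, then $\rho_+$ and $\rho_-$ are joined by a path in ${\mathcal R}_\theta$, and $D(\theta)>\pi$.}

{\sc Proof.} By Theorems 1.5 and 1.4, some $(\alpha,\ldots,\alpha)$ with $\alpha<\pi$ lies outside $\Omega$, and by Theorem 1.1 so do all larger vectors. Hence the segment from $\theta$ to $(\pi,\ldots,\pi)$ leaves $\Omega$ at a Euclidean vector $\theta'$ with $\theta_i<\theta_i'<\pi$.

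Take the family $S_t$ of Theorem 1.4. Lift its holonomy to a path $(\rho_+^t,\rho_-^t)$, $0\leqslant t\leqslant1$, ending at $(\rho_+,\rho_-)$. At $t=0$ a point of $S^3$ is fixed, so $\rho_+^0$ and $\rho_-^0$ are conjugate. If $\theta_i(t)$ are the angles of $S_t$, then
$$
|\tr\rho^t_\pm(\mu_i)|=2\cos(\theta_i(t)/2)\leqslant2\cos(\theta_i'/2)<2\cos(\theta_i/2).
$$
The two paths $\rho_\pm^t$, connected by a path of conjugations, join $\rho_+$ to $\rho_-$ in ${\mathcal R}_\theta$.

Now fix a component $C$ of $L$ and a great hemisphere bounded by $C$. Every other component crosses the hemisphere exactly once. So the corresponding longitude $\lambda\in\Gamma'$ is a product of meridians, one for each other component. The element $\sigma\rho^t_\pm(\mu_i^2)=-\rho^t_\pm(\mu_i)^2$ has distance $\pi-\theta_i(t)$ from $1$ in the unit sphere $SU(2)$. Therefore $\sigma\rho^t_\pm(\lambda)$ has distance at most $D(\theta')$ from $1$.

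On the other hand, the holonomy of $\lambda$ in $S_t$ is a screw motion. Its translation length $\ell(t)$ is the length of $C$ in the lifted structure, and its rotation angle $\tau(t)$ can be chosen continuously, with $\ell(1)=2\pi$ and $\tau(1)=0$. By continuity from $t=1$, the eigenvalues of $\sigma\rho^t_\pm(\lambda)$ are $e^{is_\pm}$ and $e^{-is_\pm}$, where
$$
2s_\pm=\tau\pm(\ell-2\pi).
$$
If $D(\theta')<\pi$, continuity forces $|s_\pm|\leqslant D(\theta')$ for all $t$. Then $\ell(t)\geqslant2\pi-2D(\theta')>0$, which contradicts $\ell(t)\rightarrow0$. So $D(\theta)>D(\theta')\geqslant\pi$. \QED

For the converse we need a topological remark.

{\sc Lemma 3.2.} {\em A $G$-equivariant map $\Phi:S^3\rightarrow S^3$ has nonzero degree.}

{\sc Proof.} It is enough to find an element of $G$ of prime order $p$ which acts freely, since $p$ then divides the Lefschetz number $1-\deg\Phi$. Any element of odd prime order will do. Otherwise $G$ is a 2-group and has a central involution, which is $-I$ or a half-turn. In the second case it commutes with the half-turn about another component of $L$. These two are simultaneously diagonal and have disjoint axes, so their product is $-I$. In both cases $-I\in G$. \QED

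{\sc Theorem 3.3.} {\em If $\rho_+$ and $\rho_-$ are joined by a path in ${\mathcal R}_\theta$, then $\theta\in\Omega$.}

The proof compares the curvature of a twisting bundle with the scalar curvature, in the manner of Llarull [{\bf Ll}].

{\sc Proof.} Suppose not. By Corollary 1.3 there is a Euclidean cone structure $E$ with angles $\pi-\delta_i\leqslant\theta_i$. Round off $\tilde E$ as in \S2, using the same function $f$ on all tubes over $\Sigma_i$. We obtain a $G$-invariant Riemannian metric on $S^3$.

For $\rho\in{\mathcal R}_\theta$, let $W_\rho$ be the flat $\mathbb{C}^2$-bundle on $S^3-L$ with holonomy $\sigma\rho|_{\Gamma'}$. On a punctured tube over $\Sigma_i$, the holonomy around the $\varphi$-circles is conjugate to $-\rho(\mu_i)^2$. By the trace condition it is $\exp\xi$ for a unique parallel section $\xi$ of the $\mathfrak{su}(2)$-bundle with operator norm $|\xi|<\delta_i$. The function
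$$
\chi(r)=1-\frac{\pi}{\delta_i}\left(1-f'(r)\right)
$$
is $1$ near the core and $0$ near the boundary of the tube. Add the form $\chi\,\xi\,d\varphi/2\pi$ to the flat connection. Near the core the new connection is flat, with trivial holonomy around the $\varphi$-circles. So the bundle and the connection extend over the core, by means of local parallel frames.

We obtain an $SU(2)$-connection $A_\rho$ over $S^3$. It is flat outside the tubes, and inside them its curvature is
$$
\frac{\chi'\xi}{2\pi}\,dr\wedge d\varphi=-\frac{k\,\xi}{2\delta_i}\,f\,dr\wedge d\varphi .
$$
If $\psi$ is in the kernel of the Dirac operator twisted by $A_\rho$, the Lichnerowicz formula and $R/4=k/2$ give
$$
0\geqslant\int_{S^3}|\nabla\psi|^2+\sum_{\rm tubes}\int\frac k2\left(1-\frac{|\xi|}{\delta_i}\right)|\psi|^2 .
$$
So $\psi$ is parallel and vanishes where $k>0$. Hence this Dirac operator is invertible for every $\rho\in{\mathcal R}_\theta$.

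Now take a path $\rho^t$ from $\rho_-$ to $\rho_+$. We may assume it is smooth, since ${\mathcal R}_\theta$ is semialgebraic. The bundles $W_{\rho^t}$ form an $SU(2)$-bundle over $S^3\times[0,1]$. On $\tilde N\times\mathbb{C}^2$, where $\tilde N$ is the universal cover, let $\gamma\in\Gamma$ act by $(x,v)\mapsto(\gamma x,\rho^t(\gamma)v)$. This descends to an action of the finite group $\Gamma/\ker\sigma$ on $W_{\rho^t}$, covering the action of $G$. It preserves $A_{\rho^t}$, so it extends over $L$.

At both ends of the path the bundle is $S^3\times\mathbb{C}^2$ with the trivial connection, and $\gamma$ acts on the fiber by $\rho_-(\gamma)$ and $\rho_+(\gamma)$ respectively. Parallel transport along $[0,1]$, for any invariant connection on the total bundle, gives an equivariant isomorphism between the ends. This is a map $\Phi:S^3\rightarrow SU(2)$ with
$$
\Phi(\gamma x)=\rho_+(\gamma)\Phi(x)\rho_-(\gamma)^{-1}.
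$$
In other words, $\Phi$ is a $G$-equivariant self-map of $S^3$, and $\deg\Phi\neq0$ by Lemma 3.2.

Under the same parallel transport, $A_{\rho^t}$ becomes a path from the trivial connection to its gauge transform by $\Phi$. By the index theorem [\S7, {\bf APS}], the twisted Dirac operators along such a path have spectral flow $\pm\deg\Phi$. This is impossible, as they are all invertible. \QED

\vspace{0.1in}

{\bf \S4 Two-Bridge Links}

Here we apply the criterion to the hyperbolic two-bridge link of type $p/q$. Passing to the mirror image if necessary, we take $q$ odd and $1<q<p-1$. Write quaternions as $z+wj$ with $z,w\in\mathbb{C}$. The group $G$ is dihedral of order $2p$, and $L$ consists of the $p$ circles
$$
C_l=\{e^{\pi il/p}\cos s+e^{\pi ilq/p}j\sin s\ :\ s\in\mathbb{R}\},\qquad 0\leqslant l<p
$$
(see [{\bf Wa}], and [{\bf P}] for the spherical cone structures). Thus $n=p$, and $n_1=n_2=p/2$ when $p$ is even. The half-turn about $C_l$ is $x\mapsto u_l^+x(u_l^-)^{-1}$, where $u_l^\pm=e^{\pi il(q\pm1)/p}j$.

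Put $\epsilon_l=(-1)^{\lfloor lq/p\rfloor}$. The group $\Gamma$ is generated by two suitably oriented meridians $a,b$, which map to the half-turns about $C_0,C_1$, subject to Schubert's relation [Chapter 12, {\bf BZ}]:
$$
WbW^{-1}=a\ \ (p\mbox{ odd}),\qquad WaW^{-1}=a\ \ (p\mbox{ even}),
$$
where $W=b^{\epsilon_1}a^{\epsilon_2}b^{\epsilon_3}\cdots$ has $p-1$ letters. In our picture the word $W$ is read along the arc $w=\varepsilon$, $0\leqslant\arg z\leqslant\pi$. This arc has its ends on $C_0$ and passes $C_l$ on the side given by $\epsilon_l$. It can be pushed into $C_0$ across the disk $\{w>0\}$, which misses the other circles. As the lift of the holonomy we take $\rho_\pm(a)=u_0^\pm$ and $\rho_\pm(b)=u_1^\pm$.

For $\rho\in{\mathcal R}_\theta$, write
$$
\rho(a)=e^{(\pi-d_0)u/2},\qquad\rho(b)=e^{(\pi-d_1)v/2},
$$
where $u,v$ are imaginary unit quaternions and $|d_0|,|d_1|<\pi$. Then $|d_0|<\delta_a$ and $|d_1|<\delta_b$, where $\pi-\delta_a$ and $\pi-\delta_b$ are the entries of $\theta$ for the two meridians. Let $d_l$ be $d_0$ or $d_1$ according to the parity of $l$. Write the angle between $u$ and $v$ as $(\pi q+x)/p$. Then $x$ is a continuous function of $\rho$, and at $\rho_\pm$ we have $x=\pm\pi$ and $d_l=0$.

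Let $R_y(\beta)\in SO(3)$ be the rotation through $\beta$ about $y$. Choose a unit vector $\nu$, normal to $u$ and $v$, such that $K=R_\nu((\pi q+x)/p)$ takes $u$ to $v$. Put $U=R_u(\pi)$. Since $UK^{-1}=KU$, the images of $a^\epsilon$ and $b^\epsilon$ in $SO(3)$ are $UR_u(-\epsilon d_0)$ and $KR_u(-\epsilon d_1)KU$. For either parity of $p$, the relation therefore gives
$$
KR_u(-\epsilon_1d_1)\,KR_u(-\epsilon_2d_2)\cdots KR_u(-\epsilon_{p-1}d_{p-1})\,Ku=u.
$$
Put $T=R_\nu(x/p)$ and $v_l=R_\nu(\pi\{lq/p\})u$, where braces denote the fractional part. Moving all the factors $R_\nu(\pi q/p)$ to the right, we get
\begin{equation}
TR_{v_1}(-d_1)\,TR_{v_2}(-d_2)\cdots TR_{v_{p-1}}(-d_{p-1})\,Tu=-u.\tag{4.1}
\end{equation}

{\sc Theorem 4.1.} {\em If $\theta\in\Omega$, then $D(\theta)>\pi p\tan(\pi/2p)>\pi^2/2$.}

{\sc Proof.} Somewhere on the path of Theorem 3.1 we have $x=0$, so that $T=1$. The rotation $R_{v_l}(-d_l)$ moves $u$ by at most $|d_l|\sin(\pi\{lq/p\})$. By (4.1) and the triangle inequality on the sphere,
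$$
\pi\leqslant\sum_{l=1}^{p-1}|d_l|\sin(\pi\{lq/p\}).
$$
The sines add up to $\cot(\pi/2p)$. For a knot, $|d_l|<D(\theta)/p$ and we are done. For a link, a symmetry exchanges the two components, so the vector with $\delta_a$ and $\delta_b$ exchanged is also in $\Omega$. Averaging the two resulting inequalities gives
$$
\pi<\frac{\delta_a+\delta_b}{2}\cot\frac{\pi}{2p}=\frac{D(\theta)}{p}\cot\frac{\pi}{2p}.
$$
\QED

For a knot, $\Omega$ is an interval $(0,\alpha)$, where $\alpha$ is the Euclidean angle. Let $c$ be the sum of the partial quotients of $p/q$, which is the crossing number.

{\sc Theorem 4.2.} {\em There is an absolute constant $B$ such that, for every hyperbolic two-bridge knot,}
$$
\frac{\pi^2}{2}<p(\pi-\alpha)\leqslant\frac{\pi^2}{2}+\frac{Bc}{p}.
$$

{\sc Proof.} Theorem 4.1 gives the first inequality. Corollary 2.3 gives $p(\pi-\alpha)\leqslant2\pi$, so we may assume that $c/p$ is small. By Theorem 3.1 there is a path from $\rho_+$ to $\rho_-$ on which $d_0=d_1=d$ satisfies $p|d|<7$.

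The function $y\mapsto e^{\pi i\{y\}}$ has bounded variation and mean $2i/\pi$. By the Denjoy--Koksma inequality [Chapter VI, {\bf He}], its sum over $s$ consecutive multiples of $q/p$ is $2is/\pi+O(1)$ whenever $s$ is the denominator of a convergent of $q/p$. Every positive integer $s<p$ is a sum of at most $c$ such denominators. Hence
$$
\sum_{l=1}^sv_l=\frac{2s}{\pi}\,\nu\times u+O(c)\qquad(s<p).
$$

Identify $\mathbb{R}^3$ with $\mathfrak{so}(3)$, and put
$$
\zeta_0=x\nu-\frac{2pd}{\pi}\,\nu\times u,\qquad |\zeta_0|^2=x^2+(2pd/\pi)^2.
$$
Suppose that $|\zeta_0|\leqslant2\pi$. The product of rotations in (4.1) is $Y(1)$, where $Y'=Y\zeta(t)$, $Y(0)=1$, and $\zeta$ is a uniformly bounded step function with $\int_0^t(\zeta-\zeta_0)=O(c/p)$ for all $t\in[0,1]$. Integrating
$$
(Ye^{-t\zeta_0})'=Y(\zeta-\zeta_0)e^{-t\zeta_0}
$$
by parts gives $Y(1)=e^{\zeta_0}+O(c/p)$. Since $\zeta_0$ is normal to $u$, the distance from $e^{\zeta_0}u$ to $-u$ is $\big||\zeta_0|-\pi\big|$. So (4.1) implies $|\zeta_0|=\pi+O(c/p)$.

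At $\rho_+$ we have $|\zeta_0|=\pi$. As $c/p$ is small, the estimate persists along the whole path by continuity. Thus $p|d|\leqslant\pi^2/2+O(c/p)$ on the path, and Theorem 3.3 gives the second inequality. \QED

Ratios of consecutive odd Fibonacci numbers have $c/p\rightarrow0$, so the constant $\pi^2/2$ is sharp. The constant $2\pi$ is already sharp for the Whitehead link; compare [\S9, {\bf PW}].

{\sc Proposition 4.3.} {\em For the Whitehead link, $\sup\{D(\theta):\theta\in(0,\pi)^2-\Omega\}=2\pi$, and $(0,7\pi/9)^2\subset\Omega$.}

{\sc Proof.} Here $p/q=8/3$ and $W=bab^{-1}a^{-1}b^{-1}ab$. In this proof let $x,y,z$ be the traces of $a,b,ab$. The character variety is the union of the surfaces
$$
x^2+y^2+z^2-xyz=4,\qquad z^3-xyz^2+(x^2+y^2-2)z-xy=0
$$
(see [{\bf La}]). The characters of $\rho_+$ and $\rho_-$ are $(0,0,0)$ and $(0,0,-\sqrt2)$.

Fix $\theta_2\in(\pi/2,\pi)$, so that $y_0=2\cos(\theta_2/2)<\sqrt2$, and choose $z_0$ with $-\sqrt{2-y_0^2}<z_0<0$. Neither equation has a solution with $x=0$, $|y|\leqslant y_0$ and $z=z_0$. By compactness the same is true for small $|x|$. Hence, for $\theta_1$ near $\pi$, no path in ${\mathcal R}_\theta$ joins $\rho_+$ to $\rho_-$, and $\theta\notin\Omega$. Since $D(\theta)>4(\pi-\theta_2)$, letting $\theta_2\rightarrow\pi/2$ and using Corollary 2.3 gives the first claim.

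On the plane $x=y$ the second equation is $x^2=(z^3-2z)/(z-1)^2$. For $-\sqrt2\leqslant z\leqslant0$ this function is nonnegative and vanishes at both ends. Its maximum is $0.389\ldots$, which is less than $4\cos^2(7\pi/18)=0.467\ldots$. Along this arc $x^2+y^2+z^2-xyz<4$, so the arc comes from a path of irreducible $SU(2)$-representations. Theorem 3.3 gives the second claim. \QED

\vspace{0.1in}

{\bf \S5 The Moduli Space}

We return to an arbitrary hyperbolic link. The following fact is familiar, and we include a proof for completeness.

{\sc Lemma 5.1.} {\em $\Omega\subset P$.}

{\sc Proof.} Take a hyperbolic cone structure with angles less than $\pi$, and let $Y$ be the completion of the universal cover of $N$. The link of a singular point of $Y$ is the spherical suspension of $\mathbb{R}$, so $Y$ is CAT$(-1)$ by the link condition [Chapter II.5, {\bf BH}]. A meridian fixes a singular line, and translates the equators of the links along it by the cone angle.

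A turnover gives meridians $a_1,a_2,a_3$ with $a_1a_2a_3=1$. The thrice punctured sphere is incompressible, since each essential simple curve on it is a meridian. So no two of the $a_i$ commute, and their three lines are distinct. Distinct singular lines stay a definite distance apart, and hence have no common endpoint. We can therefore choose points $x_1,x_2,x_3$, one on each line, which span a triangle of least perimeter. Let $\beta_1,\beta_2,\beta_3$ be the angles of its comparison triangle in $\mathbb{H}^2$.

Let $\eta_2,\eta_3$ be the directions from $x_1$ to $x_2,x_3$. By minimality they do not lie strictly on the same side of the equator, so a shortest path between them contains a point $e$ of the equator. Since $a_1^{-1}x_3=a_2x_3$, the triangle $(x_1,x_2,a_1^{-1}x_3)$ has the same side lengths as $(x_1,x_2,x_3)$. The cone angle of $a_1$ is thus
$$
d(e,a_1^{-1}e)\leqslant d(\eta_3,\eta_2)+d(\eta_2,a_1^{-1}\eta_3)\leqslant2\beta_1 .
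$$
The same holds at $x_2$ and $x_3$. In particular all $\beta_i$ are positive, so $\beta_1+\beta_2+\beta_3<\pi$. \QED

{\sc Proof of Theorem A.} Theorem 1.1 identifies the moduli space with $\Omega$. This open set meets each ray from the origin in the open positive orthant in a nonempty initial interval, so it is an open $m$-cell. If $O$ is not spherical, there is no Euclidean limit by Theorem 1.4, and then $\Omega=P$ by Corollary 1.3 and Lemma 5.1.

Let $O$ be spherical. Statement 1) is Theorems 3.1 and 3.3, statement 2) is Corollary 2.3, and statement 3) is Theorems 3.1 and 4.1. The constants are sharp by Proposition 4.3 and Theorem 4.2. \QED

For Corollary B we must identify the links with small $n$. Let $G_0\subset G$ be the subgroup generated by the half-turns. Then $X_0=S^3/G_0$ is the universal cover of $X$.

{\sc Lemma 5.2.} {\em If $O$ is spherical and $n<12$, then the preimage of $\Sigma$ in $X_0$ is a two-bridge link of determinant $n$.}

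{\sc Proof.} Since $X_0$ is simply connected, there is a homomorphism $G_0\rightarrow\mathbb{Z}_2$ which is nontrivial on every half-turn. Its kernel $H$ acts freely on $S^3$. By [Theorem 4.10, {\bf S}] we may assume, after a conjugation in $O(4)$, that the preimage $\hat H$ of $H$ in $SU(2)\times SU(2)$ lies in $U(1)\times SU(2)$.

Write the half-turns of $G$ as $x\mapsto uxv^{-1}$, where $(u,v)$ is a pair of imaginary unit quaternions, determined up to a common sign. The axes of $(u,v)$ and $(u',v')$ meet exactly when $\langle u,u'\rangle=\langle v,v'\rangle$. Conjugating $(u',v')$ by $(u,v)$ gives, up to sign, the pair obtained by reflecting $u'$ in $u^\perp$ and $v'$ in $v^\perp$. So the vectors $v$ form a root system. Neither all the $u$ nor all the $v$ are parallel, since otherwise $L$ would be a union of Hopf fibers. As all products $uu'$ lie in $U(1)$, every $u$ lies in $\mathbb{C}j$.

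If the vectors $v$ span a plane, we may take it to be $\mathbb{C}j$ as well. Then $H$ is a subgroup of the maximal torus which acts freely. So $H$ is the group of a lens space, and $G_0$ is one of the dihedral groups of \S4.

Suppose that the vectors $v$ span $\mathbb{R}^3$, and that they lie on $r\geqslant3$ lines. Put $Z=\{g:(g,1)\in\hat H\}\subset U(1)$. The vectors $u$ paired with a given $v$ form a coset of $Z$, so $n=r|Z|$. By the list of finite reflection groups of rank three, there are roots $v_1,v_2,v_3$ which are simple up to sign, such that the angle between $v_1$ and $v_s$ is $\pi/m_s$, with $m_2=2$ and $m_3\in\{2,3\}$. Choose vectors $u_1,u_2,u_3$ paired with them. The product $v_1v_2$ acts on $\mathbb{R}^3$ with order two, so $|H|$ is even. The only free involution in $SO(4)$ is $-I$, and therefore $-1\in Z$.

Suppose that $Z=\{\pm1\}$. From $(v_1v_s)^{m_s}=\pm1$ we get $(u_1u_s)^{m_s}=\pm1$. If $u_s$ were not parallel to $u_1$, one of $\pm u_s$ would make the angle $\pi/m_s$ with $u_1$, and two components of $L$ would meet. So $u_1,u_2,u_3$ are parallel. Every pair is conjugate, under the group generated by the pairs $(u_s,v_s)$, to some $(\pm u_s,\pm v_s)$. Hence all the $u$ are parallel, a contradiction. Thus $|Z|\geqslant4$ and $n\geqslant12$. \QED

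{\sc Proof of Corollary B.} Suppose that there is no turnover and that $(0,\omega)^m\not\subset\Omega$. By Theorem A, $O$ is spherical and $n<2\pi/(\pi-\omega)$. The configurations of $n$ disjoint great circles form a semialgebraic set, so there are finitely many possibilities for $L$ up to isotopy. The manifold $N$ is the quotient of $S^3-L$ by a subgroup of the finite isometry group of its complete hyperbolic metric, and the meridians of $L$ determine those of $\Sigma$. This leaves finitely many pairs $(X,\Sigma)$.

Now let $\omega=7\pi/9$, so that $n\leqslant8$. By Lemma 5.2, $N$ is covered by the complement of a hyperbolic two-bridge link of determinant at most $8$. These links are $4_1$, $5_2$ and the Whitehead link, with volumes $2.02\ldots$, $2.82\ldots$ and $3.66\ldots$. An orientable cusped hyperbolic 3-manifold has volume at least $2.02$ by [{\bf CM}], so the covering is trivial. The Whitehead link is not an exception, by Proposition 4.3. The two knots are exceptions by Theorem 4.1, because $\tan(\pi/2p)>2/9$ for $p=5$ and $p=7$. \QED

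{\sc Remark.} Three questions are not settled here. First, our example for the sharpness of $2\pi$ has unequal angles. For equal angles the best constant lies between $2\pi$ and the value $5\pi/3$ of the figure eight knot. Second, we do not know the best lower bound for $D$ when $\Sigma$ is not a two-bridge link. Finally, nothing here bears on uniqueness for cone angles between $\pi$ and $2\pi$, where structures can degenerate even as the angles decrease [{\bf Y}].

\vspace{0.2in}

{\bf References}

\begin{description}

\item[{[{\bf APS}]}] M. Atiyah, V. Patodi and I. Singer, Spectral asymmetry and Riemannian geometry III, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 79}(1976), 71--99.

\item[{[{\bf BBEN}]}] H. Bray, S. Brendle, M. Eichmair and A. Neves, Area-minimizing projective planes in 3-manifolds, {\em Comm. Pure Appl. Math.} {\bf 63}(2010), 1237--1247; numbering as in arXiv:0909.1665.

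\item[{[{\bf BH}]}] M. Bridson and A. Haefliger, {\em Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\item[{[{\bf BP}]}] M. Boileau and J. Porti, {\em Geometrization of 3-Orbifolds of Cyclic Type}, Ast\'erisque {\bf 272}, 2001.

\item[{[{\bf BZ}]}] G. Burde and H. Zieschang, {\em Knots}, de Gruyter, 1985.

\item[{[{\bf CM}]}] C. Cao and G. R. Meyerhoff, The orientable cusped hyperbolic 3-manifolds of minimum volume, {\em Invent. Math.} {\bf 146}(2001), 451--478.

\item[{[{\bf He}]}] M. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, {\em Publ. Math. I.H.E.S.} {\bf 49}(1979), 5--233.

\item[{[{\bf HK}]}] C. Hodgson and S. Kerckhoff, Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery, {\em J. Differential Geom.} {\bf 48}(1998), 1--59.

\item[{[{\bf HLM}]}] H. Hilden, M. T. Lozano and J. M. Montesinos, On the arithmetic 2-bridge knots and link orbifolds and a new knot invariant, {\em J. Knot Theory Ramifications} {\bf 4}(1995), 81--114.

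\item[{[{\bf HP}]}] M. Heusener and J. Porti, Limit of hyperbolicity for spherical 3-orbifolds, Appendix A of [{\bf BP}], 173--178.

\item[{[{\bf K}]}] S. Kojima, Deformations of hyperbolic 3-cone-manifolds, {\em J. Differential Geom.} {\bf 49}(1998), 469--516.

\item[{[{\bf La}]}] E. Landes, Identifying the canonical component for the Whitehead link, {\em Math. Res. Lett.} {\bf 18}(2011), 715--731.

\item[{[{\bf Ll}]}] M. Llarull, Sharp estimates and the Dirac operator, {\em Math. Ann.} {\bf 310}(1998), 55--71.

\item[{[{\bf MS}]}] M. Mecchia and A. Seppi, Isometry groups and mapping class groups of spherical 3-orbifolds, {\em Math. Z.} {\bf 292}(2019), 1291--1314.

\item[{[{\bf P}]}] J. Porti, Spherical cone structures on 2-bridge knots and links, {\em Kobe J. Math.} {\bf 21}(2004), 61--70.

\item[{[{\bf PW}]}] J. Porti and H. Weiss, Deforming Euclidean cone 3-manifolds, {\em Geom. Topol.} {\bf 11}(2007), 1507--1538.

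\item[{[{\bf S}]}] P. Scott, The geometries of 3-manifolds, {\em Bull. London Math. Soc.} {\bf 15}(1983), 401--487.

\item[{[{\bf Wa}]}] G. Walsh, Great circle links and virtually fibered knots, {\em Topology} {\bf 44}(2005), 947--958.

\item[{[{\bf We}]}] H. Weiss, Global rigidity of 3-dimensional cone-manifolds, {\em J. Differential Geom.} {\bf 76}(2007), 495--523.

\item[{[{\bf Y}]}] K. Yoshida, Degeneration of 3-dimensional hyperbolic cone structures with decreasing cone angles, arXiv:1909.06622.

\item[{[{\bf Z}]}] Q. Zhou, The moduli space of hyperbolic cone structures, {\em J. Differential Geom.} {\bf 51}(1999), 517--550.

\end{description}

\end{document}
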